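\documentclass[onecolumn,aps,pra,amsfonts,amssymb]{revtex4}
\usepackage{amsmath,bm}
\def\ket#1{|#1\rangle}
\def\ve#1{\langle#1\rangle}
\def\cE{{\mathcal E}} \def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}} \def\cF{{\mathcal F}}
\def\sech{\mathop{\rm sech}\nolimits}
\def\Var{\mathop{\rm Var}\nolimits}

\begin{document}

\title{Entangling $N$ electrons in a Penning trap in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An anomaly drive couples the spins of trapped electrons to their cyclotron
motion through a Tavis-Cummings interaction with collective Rabi frequency
$\lambda$. Within this model we prove that the drive alone prepares the
$N$-electron spin-cyclotron GHZ state, with fidelity tending to one, in time
$2\ln N/\lambda$. This is optimal to within a factor of four. We also prove
that the shortest time needed to reach any fixed fraction of the Heisenberg
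limit is $[\frac12\ln N+O(1)]/\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement among $N$ particles can reduce the uncertainty of a frequency
measurement from $1/\sqrt N$ to $1/N$ \cite{Bollinger}, provided that it is
created faster than it decays. Electrons in a Penning trap offer few controls
with which to create it. Lamata {\it et al.}\ \cite{Lamata} showed that the
anomaly drive used in magnetic moment measurements is enough for two
electrons. They gave pulses that prepare the Greenberger-Horne-Zeilinger
state
\begin{equation}
\ket{\rm GHZ}=\frac{\ket{\!\uparrow\cdots\uparrow}\ket0_c
+\ket{\!\downarrow\cdots\downarrow}\ket N_c}{\sqrt2}\label{ghz}
\end{equation}
for $N=2$, where $c$ is the center-of-mass cyclotron mode, and they left
general $N$ open.

The existence of such pulses now follows from controllability theorems for
the Tavis-Cummings model \cite{Keyl,DM}, but these do not say how the duration
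grows with $N$. In terms of the collective Rabi frequency $\lambda$, the usual
twisting gates take a time of order $\sqrt N/\lambda$ or longer \cite{MS}.
Unstable collective dynamics produces cat-like states in logarithmic time
\cite{Micheli,Zhang}. For spins with programmable all-to-all couplings, Yin
\cite{Yin} found a fast GHZ protocol with numerical support, and Shou
{\it et al.}\ \cite{Shou} recently proved that fidelity $1-o(1)$ is attainable
with optimal time scaling. Their protocol uses a control qubit, two separately
addressed registers, and several switchable spin-spin interactions. An anomaly
drive provides none of these.

Here we show that optimal scaling needs nothing but the phase of one global
drive. We prove two results about the preparation time $t_p$, starting from
$\ket{\!\uparrow\cdots\uparrow}\ket0_c$.

{\it Result A. For each fixed fidelity $\frac12<\cF<1$ and all sufficiently
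large $N$, the shortest time for preparing the state (\ref{ghz}) with fidelity
at least $\cF$ satisfies}
\begin{equation}
\tfrac12\ln N+\ln(2\cF-1)\le\lambda t_p\le2\ln N.\label{A}
\end{equation}

{\it Result B. For each fixed $0<Q<1$, the shortest time for preparing a state
whose Fisher information for the anomaly phase is at least $QN^2$ satisfies,
for all sufficiently large $N$,}
\begin{equation}
\tfrac12\ln N+\tfrac12\ln Q\le\lambda t_p\le\tfrac12\ln N+C_Q,\label{B}
\end{equation}
{\it with $C_Q$ independent of $N$. The Heisenberg limit is $Q=1$.}

To our knowledge, Result A is the first GHZ protocol for this interaction with
optimal time scaling and provably vanishing error. Result B also determines
the leading constant. The protocol for Result A borrows two ideas from optics:
beam shaping with two phase plates \cite{Bryngdahl} and compression of a
chirped pulse \cite{Kolner}. Optical analogies have also been used to prepare
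Fock states \cite{Li}.

Section \ref{S2} sets up the model. Section \ref{S3} derives the operations
that the drive performs, and Section \ref{S4} combines them to prove Result A.
Section \ref{S5} proves Result B and describes the measurement. Section
\ref{S6} lists experimental requirements, and Section \ref{S7} concludes.

\section{$N$ electrons in a Penning trap\label{S2}}

Driving the electrons axially through a magnetic bottle near the anomaly
frequency $\omega_a'$ gives the interaction \cite{Lamata,TC}
\begin{equation}
H=\hbar\,[\Omega(t)J_-a^\dag+\Omega(t)^*J_+a],\qquad
J_\pm=\sum_{i=1}^N\sigma_i^\pm,\qquad|\Omega(t)|\le\Omega,\label{TC}
\end{equation}
where $a$ lowers the mode $c$. We take Eq.~(\ref{TC}) as our model. The phase
of $\Omega(t)$ is arbitrary, so all resonant and off-resonant drives are
included. We put
\begin{equation}
M=N+1,\qquad\lambda=\Omega\sqrt M,
\end{equation}
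and use units $\hbar=\lambda=1$.

The evolution stays in the span of the states $\ket n$, $0\le n\le N$, which
have $n$ cyclotron quanta and $n$ symmetrically shared down spins. The initial
state is $\ket0$, and $\ket{\rm GHZ}=(\ket0+\ket N)/\sqrt2$. The operator
$K=J_-a^\dag/\sqrt M$ acts as
\begin{equation}
K\ket{n-1}=n\sqrt{1-n/M}\,\ket n.\label{K}
\end{equation}
At full amplitude and detuning $\Delta(t)$, in the frame of the drive,
\begin{equation}
H=H_0+\Delta(t)(\hat n+\tfrac12),\qquad H_0=i(K-K^\dag).\label{H}
\end{equation}
We write $U(t)=e^{-itH_0}$. A jump of the drive phase replaces $H_0$ by $-H_0$
or $\pm(K+K^\dag)$. Returning to the original frame applies a rotation
$e^{i\phi\hat n}$. A constant offset of the drive phase cancels it, because
$\hat n\ket0=0$.

Introduce an auxiliary oscillator $b=(x+\partial_x)/\sqrt2$ and identify
$\ket n$ with its Fock state of number $N-n$. Then $\hat n=N-b^\dag b$ and
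$K=\hat nb/\sqrt M=[b,\hat n+\frac12]_+/(2\sqrt M)$, where $[\,,]_+$ is the
anticommutator. In the coordinate $\xi=-x/\sqrt{2M}$ we obtain the exact
expressions
\begin{equation}
\hat n+\tfrac12=M(1-\xi^2)+\frac{\partial_\xi^2}{4M},\qquad
H_0=-\frac i2[\partial_\xi,1-\xi^2]_+-\frac{i\,\partial_\xi^3}{4M^2}.
\label{exact}
\end{equation}
Let $\Pi$ project on the physical states, $b^\dag b\le N$. It commutes with
$K$ and $K^\dag$, since their matrix elements between Fock numbers $N$ and
$N+1$ vanish.

\section{$N$-electron gate\label{S3}}

A resonant drive carries a wave packet along the classical trajectory
$n=M\sech^2\tau$. We show that a weak detuning acts on this packet as a phase
plate, and that a return through $n\ll N$ acts as a dispersive line. Below,
$\simeq$ means that the norm of the difference tends to zero as $N\to\infty$.
``Fixed'' objects and constants $C$ do not depend on $N$.

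{\it i) Transport.} For $\psi\in L^2(\mathbb R)$ define
$(\cE\psi)(\xi)=\psi(\tau)\cosh\tau$ at $\xi=\tanh\tau$, and $\cE\psi=0$ for
$|\xi|\ge1$. The map $\cE$ is an isometry, so $\cJ=\Pi\cE$ has norm at most
one. With $D=-i\partial_\tau$,
\begin{equation}
-\tfrac i2[\partial_\xi,1-\xi^2]_+\,\cE=\cE D,\qquad
\partial_\xi\,\cE=\cE\,(\cosh^2\!\tau\,\partial_\tau+\sinh\tau\cosh\tau).
\end{equation}
Suppose that $\psi(t,\tau)$ is smooth in $\tau$, is supported in $|\tau|\le r$,
and solves
\begin{equation}
i\partial_t\psi=[D+M\Delta(t)\sech^2\tau]\psi.\label{transport}
\end{equation}
Only the last term of each expression in Eq.~(\ref{exact}) is then left over,
so
\begin{equation}
\|(i\partial_t-H)\cJ\psi\|\le Ce^{6r}\left(\frac{\|\psi\|_{H^3}}{M^2}
+\frac{|\Delta|\,\|\psi\|_{H^2}}{M}\right),\label{res}
\end{equation}
where $\|\psi\|_{H^j}=\sum_{l\le j}\|\partial_\tau^l\psi\|$. By Duhamel's
formula, the time integral of this residual bounds the error in the state. (A
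similar comparison with a transport equation is used in Ref.~\cite{Shou}.) In
particular, by density, $U(t)\cJ\psi\simeq\cJ\psi(\cdot-t)$ for fixed $t$ and
fixed $\psi\in L^2$.

{\it ii) Launching the packet.} We claim that
\begin{equation}
U(t_0)\ket0\simeq\cJ\psi_0,\qquad t_0=\ln(4\sqrt M),\qquad
\psi_0(\tau)=\sqrt2\exp(\tau-e^{2\tau}/2).\label{launch}
\end{equation}
We compare both sides at the earlier time $t_0-d$, where $d=\frac18\ln M$. Put
$\nu=e^{2(t_0-d)}/4=4M^{3/4}$, and let $q(s)=e^{-s/2}$ for $s\ge0$ and
$q(s)=0$ otherwise.

The exact amplitudes obey
$\dot\Psi_n=nr_n\Psi_{n-1}-(n+1)r_{n+1}\Psi_{n+1}$, with
$r_n=\max(0,1-n/M)^{1/2}$. For $r_n\equiv1$ the solution is the familiar
amplified vacuum \cite{BP}, $\phi_n=\sech t\,\tanh^nt$. Its residual in the
exact equation is
\begin{equation}
(r_n-1)\dot\phi_n+(r_n-r_{n+1})(n+1)\phi_{n+1},\qquad
\dot\phi_n=\Big(\frac n{\sinh t\cosh t}-\tanh t\Big)\phi_n.
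\end{equation}
For $n\le M/2$ we have $|r_n-1|\le n/M$ and $|r_n-r_{n+1}|\le C/M$. Larger $n$
contribute exponentially little in $M^{1/4}$ for $t\le t_0-d$. The moments of
the geometric distribution therefore bound the residual by $Ce^{2t}/M$, whose
integral is $O(M^{-1/4})$. Hence
\begin{equation}
U(t_0-d)\ket0\simeq\sum_n\nu^{-1/2}q(n/\nu)\ket n.\label{geo}
\end{equation}

Now put $z=\sqrt{2M}-x$ and $\ell=\nu/\sqrt{2M}$, so that $\ell\to\infty$. In
the state $\psi_0$ the variable $e^{2\tau}=(1+\xi)/(1-\xi)$ has density $q^2$,
and $e^{2(\tau+d)}=(z/\ell)/(1-z/\sqrt{8M})$. As a normalized function of $x$,
therefore,
\begin{equation}
\cE\psi_0(\cdot+d)\simeq\Phi(x)\equiv\ell^{-1/2}q(z/\ell).
\end{equation}
To find the Fock amplitudes of $\Phi$, we may approximate $q$ here and in
Eq.~(\ref{geo}) by a continuous function with compact support in $(0,\infty)$.
Convolution with $(2\pi)^{-1/2}e^{-x^2/2}$ changes $\Phi$ by $o(1)$. It turns
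$\Phi$ into a superposition of coherent states centered at $x'$, with weight
$(4\pi)^{-1/4}\Phi(x')$. Their $m$th Fock amplitude is
$e^{-x'^2/4}(x'/\sqrt2)^m/\sqrt{m!}$. As a function of $x'>0$, this is a
positive peak with mean $\sqrt{2m}+o(1)$, bounded variance, and integral
$(2\pi/m)^{1/4}[1+o(1)]$. Since $\sqrt{2M}-\sqrt{2(N-n)}=\ell[n/\nu+o(1)]$,
the amplitude at $m=N-n$ is $\nu^{-1/2}[q(n/\nu)+o(1)]$, uniformly for
$n\le C\nu$. These amplitudes exhaust the norm. Thus $\cJ\psi_0(\cdot+d)$
agrees with Eq.~(\ref{geo}).

Finally, approximate $\psi_0$ by a fixed smooth function of compact support
and apply Eq.~(\ref{res}) for the remaining time $d$. The error is
$O(de^{6d}/M^2)\to0$, which proves Eq.~(\ref{launch}). The parity
$(-1)^{b^\dag b}$ reverses both $\tau$ and $H_0$, so we also have
\begin{equation}
U(t_0)\,\cJ[\psi_0(-\tau)]\simeq(-1)^N\ket0.\label{land}
\end{equation}

{\it iii) Phase plates.} Let $F(\tau)$ be real and measurable, supported in a
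fixed interval $[-r,r]$, with $|F|\le C\sqrt N$. Define the entire function
\begin{equation}
f=F*G,\qquad G(\tau)=\frac\kappa{\sqrt\pi}e^{-\kappa^2\tau^2},\qquad
\kappa^2=\frac{\ln N}{25}.
\end{equation}
During the window $|t|\le t_w=r+5$, apply the real detuning
\begin{equation}
\Delta(t)=\frac1{2\pi M}\int_{-\pi/2}^{\pi/2}f(-t+iv)\,dv.\label{detuning}
\end{equation}
Let $U_\Delta$ be the propagator over this window, and put
$\cM_F=U(-t_w)U_\Delta U(-t_w)$. Modulating a long resonant pulse in this way
inserts $\cM_F$ at the center of the window and takes no extra time. We claim
that, for every fixed $\psi\in L^2$,
\begin{equation}
\cM_F\,\cJ\psi\simeq\cJ[e^{-if}\psi].\label{plate}
\end{equation}

It suffices to take $\psi$ smooth with compact support. Equation
(\ref{transport}) is solved by $(e^{-i\Theta_t}\psi)(\tau-t)$, where
\begin{equation}
\Theta_t(\tau)=M\int_{-t_w}^t\Delta(t')\sech^2(\tau+t')\,dt'.
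\end{equation}
If this integral ran over the whole line, it would equal $f(\tau)$. Indeed,
Eq.~(\ref{detuning}) multiplies the Fourier component $k$ of $f$ by
$\sinh(\pi k/2)/(\pi kM)$, while
$\int e^{ikt}\sech^2t\,dt=\pi k/\sinh(\pi k/2)$. Since
$e^{\kappa^2\pi^2/4}\le N^{1/10}$, Eq.~(\ref{detuning}) also gives
\begin{equation}
M|\Delta(t)|\le CN^{3/5}\exp[-\kappa^2\max(0,|t|-r)^2].
\end{equation}
Restricting the integral to the window thus changes the phase by
$O(N^{-2/5})$. The first three $\tau$ derivatives of $\Theta_t$ are
$O(N^{3/5})$, and $\Delta=O(N^{-2/5})$. Both terms of Eq.~(\ref{res}) are then
$O(N^{-1/5})$, which proves Eq.~(\ref{plate}). If $F$ is fixed and bounded,
then $f\to F$ almost everywhere, and $f$ may be replaced by $F$.

{\it iv) Spectrum.} Let $\Sigma(E)=\arg\Gamma(\frac12+\frac i2E)$. We claim
that the eigenvalues of $H_0$ with $|E|\le C\sqrt N$ satisfy, uniformly,
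\begin{equation}
e^{-iE\ln8M}=(-1)^Ne^{-2i\Sigma(E)}+o(1).\label{spec}
\end{equation}
Quantization rules of this kind were obtained semiclassically in
Refs.~\cite{Babelon,Keeling}. We give a derivation because we need the error
to be uniform over this wide range.

Fourier transform Eq.~(\ref{exact}), with $-i\partial_\xi\to y$, and put
$L=2M$. An eigenvector becomes a polynomial times a Gaussian that obeys
\begin{equation}
(yw')'+(y-y^3/L^2)w=Ew.
\end{equation}
Restrict it to $y>0$. In the variable $2\sqrt y$, the operator on the left is
minus a two-dimensional radial Schr\"odinger operator with a confining
potential, so it is self-adjoint with discrete spectrum. Delete the cubic term
for $y<Y=N^{3/5}$. This perturbation has norm $Y^3/L^2=O(N^{-1/5})$, so the
modified operator has an eigenvalue that close to $E$. Because
$\Sigma'(E)=O(\ln N)$, it suffices to prove Eq.~(\ref{spec}) for the modified
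operator. For it, $u=\sqrt y\,w$ obeys $u''+(k^2+1/4y^2)u=0$, with
\begin{equation}
k=k_1=\sqrt{1-E/y}\quad(y<Y),\qquad
k=k_2=\sqrt{1-E/y-y^2/L^2}\quad(y>Y).
\end{equation}

We use the Liouville-Green theorem \cite{Olver}. On an interval where $k>0$, a
real solution has $(k^{1/2}u,k^{-1/2}u')\propto(\sin\theta,\cos\theta)$ with
$\theta'=k$, up to an error of order
$\sup|k'|/k^2+\int[\,|k^{-1/2}(k^{-1/2})''|+1/(ky^2)]\,dy$. This error is
$O(1/Y)$ for $k_1$ on $[Y,\infty)$ and for $k_2$ on $[Y,L/2]$.

The inner solution is the regular Coulomb function of order $-\frac12$.
Continued to $y\to\infty$, it behaves as
$\sin(y-\frac E2\ln2y+\frac\pi4+\Sigma)$. Its phase at $Y$ is therefore, up to
$o(1)$,
\begin{equation}
\theta_1=Y-\frac E2\ln2Y+\frac\pi4+\Sigma(E)-I,\qquad
I=\int_Y^\infty\Big(k_1-1+\frac E{2y}\Big)dy.
\end{equation}
In the variable $y/L\ge\frac12$, the outer equation has large parameter $L$
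and one simple turning point $y_*=L+O(|E|)$, uniformly in $E$. The Airy
connection formula \cite{Olver} gives the decaying solution the phase
$-\theta_2+o(1)$ at $Y$, where $\theta_2=\frac\pi4+\int_Y^{y_*}k_2\,dy$.
Matching requires $\theta_1+\theta_2\in\pi\mathbb Z+o(1)$.

The integral in $\theta_2$ is half the integral along a path from $Y$ to
$L/2$, around the circle $|y-L|=L/2$, and back. On this path the expansion of
$k_2$ in $E$ converges uniformly. Orders zero, one, and two give
\begin{equation}
\frac{\pi L}4-Y+o(1),\qquad-\frac E2\ln\frac{2L}Y+o(1),\qquad
-\frac{E^2}{8Y}\frac{1-2Y^2/L^2}{\sqrt{1-Y^2/L^2}}=-\frac{E^2}{8Y}+o(1).
\end{equation}
The last is the second-order term of $I$. On $[Y,L/2]$ the higher orders of
$k_2$ and $k_1$ differ in total by $O(|E|^3/yL^2)$. Their contributions on the
circle, and in $I$ beyond $L/2$, are $O(|E|^3/L^2)$. The higher orders
therefore cancel against $I$ up to $O(N^{-1/2}\ln N)$, and
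\begin{equation}
\theta_1+\theta_2=\frac\pi2(N+2)-\frac E2\ln8M+\Sigma(E)+o(1).
\end{equation}
This proves Eq.~(\ref{spec}).

{\it v) Dispersion.} Fix a smooth function $A$ with compact support in
$(0,\infty)$ and a smooth real function $\varphi$. Define a packet of
bandwidth $B$ and norm $\|A\|$,
\begin{equation}
W_B[A,\varphi](\tau)=\sqrt{\frac B{2\pi}}\int A(s)\,
e^{iB[s\tau-\varphi(s)]}\,ds.
\end{equation}
If $\varphi''$ has no zero, stationary phase gives, with $L^2$ error $O(1/B)$,
\begin{equation}
W_B[A,\varphi](\tau)=e^{-\frac{i\pi}4{\rm sgn}\,\varphi''}
\frac{A(s)}{\sqrt{|\varphi''(s)|}}\,e^{iB[s\tau-\varphi(s)]}
\quad\text{at }\tau=\varphi'(s).\label{sp}
\end{equation}
Let $\varphi_0(s)=s\ln s-s$ and $t_B=\ln(16M/B)$. We claim that, for
$1\le B\le\sqrt M$,
\begin{equation}
\big\|U(t_B)\cJ W_B[A,\varphi]-(-1)^N\cJ W_B[A,\varphi+\varphi_0]\big\|
\le C/B+o(1).\label{disp}
\end{equation}

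Choose a smooth cutoff $\zeta$, compactly supported in $(0,\infty)$ and equal
to one on the support of $A$. For $j=0,1$ put
$p_j(E)=\zeta(E/B)e^{-ijB\varphi_0(E/B)}$. Stirling's formula,
$2\Sigma(E)=E\ln(E/2)-E+O(1/E)$, turns Eq.~(\ref{spec}) into the operator
estimate
\begin{equation}
U(t_B)\,p_0(H_0)=(-1)^Np_1(H_0)+O(1/B)+o(1).\label{op}
\end{equation}
Write $p_j(E)=\int\check p_j(t)e^{-itE}dt$. Two integrations by parts give
$|\check p_j|\le C/(Bt^2)$ outside a fixed interval. Inside it,
$\int|\check p_j|\le C\sqrt B$ by the Plancherel and Cauchy-Schwarz relations.
Integration by parts also shows that $W=W_B[A,\varphi]$ can be smoothly cut off
to a fixed interval with error $O(1/B)$. The result has $H^3$ norm $O(B^3)$.
Applying Eq.~(\ref{res}) under the integral over $t$, we find
\begin{equation}
\|p_j(H_0)\cJ W-\cJ p_j(D)W\|\le C(1/B+B^{7/2}/M^2)\le C(1/B+M^{-1/4}).
\end{equation}
Now $p_0(D)W=W$ and $p_1(D)W=W_B[A,\varphi+\varphi_0]$. Together with
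Eq.~(\ref{op}), this proves Eq.~(\ref{disp}).

\section{Applications\label{S4}}

{\it i) GHZ states in time $2\ln N$.} We prepare any fixed superposition
$\alpha_0\ket0+\alpha_1\ket N$ with norm error at most $C\epsilon+o(1)$, where
$\epsilon>0$ is arbitrary and $C$ is absolute. The drive is one resonant pulse
containing two phase plates, followed by a short pulse in quadrature:
\begin{equation}
V\,U(t_{\sqrt M})\,\cM_{F_2}\,U(t_{B_0})\,\cM_{F_1}\,U(t_0),\qquad
V=\exp\Big[\frac{i\beta(K+K^\dag)}{2\sqrt M}\Big].\label{protocol}
\end{equation}
The constants $\beta$ and $B_0$ are fixed. We choose them and the plates in
three steps, starting from the end.

1) {\it The state needed after the second plate.} Since
$\|(K+K^\dag)\ket0\|\le1$, we have $V\ket0\simeq\ket0$. The state $\ket N$ is
the vacuum of $b$, with wave function $(2M/\pi)^{1/4}e^{-M\xi^2}$. The
exponent of $V$ is $\frac{i\beta}2(b+b^\dag)=-i\beta\sqrt M\xi$ plus $1/M$
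times a fixed cubic in $b$ and $b^\dag$. By Duhamel's formula, $V^{-1}$ thus
multiplies this Gaussian by $e^{i\beta\sqrt M\xi}$, with error $O(1/M)$. On
its width $M^{-1/2}$ we may replace $\xi$ by $\tau$, so
\begin{equation}
V^{-1}\ket N\simeq\cJ W_{\sqrt M}[\gamma(\cdot-\beta),0],\qquad
\gamma(s)=(2\pi)^{-1/4}e^{-s^2/4}.
\end{equation}
Choose normalized, nonnegative, smooth functions $\tilde\gamma$ and $\chi_0$
of compact support, within $\epsilon$ of $\gamma$ and $\psi_0(-\tau-\ln4)$
respectively. Put
$\chi_1(\tau)=e^{-\tau/2}\tilde\gamma(e^{-\tau}-\beta)$, which is supported
near $\tau=-\ln\beta$. Fix $\beta$ so large that $\tilde\gamma(\cdot-\beta)$
is supported in $(0,\infty)$ and the supports of $\chi_0$ and $\chi_1$ are at
least $10$ apart. By Eq.~(\ref{sp}),
\begin{equation}
W_{\sqrt M}[\tilde\gamma(\cdot-\beta),-\varphi_0]\simeq
e^{i\pi/4}\chi_1\,e^{-i\sqrt Me^{-\tau}}.
\end{equation}
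Equation (\ref{disp}) removes the chirp $-\varphi_0$ in the time
$t_{\sqrt M}=t_0+\ln4$. By transport and Eq.~(\ref{land}), this same time
takes $\cJ\chi_0$ to within $\epsilon+o(1)$ of $(-1)^N\ket0$. Hence
$VU(t_{\sqrt M})$ maps $\cJ\psi_*$, where
\begin{equation}
\psi_*=\alpha_0\chi_0+\alpha_1e^{i\pi/4}\chi_1\,e^{-i\sqrt Me^{-\tau}},
\end{equation}
to within $2\epsilon+o(1)$ of $(-1)^N(\alpha_0\ket0+\alpha_1\ket N)$.

2) {\it Producing the modulus of $\psi_*$.} The function $\chi=|\psi_*|$ is
fixed and normalized. Choose a smooth, strictly positive, normalized
$\tilde\chi$ within $\epsilon$ of it. Define a decreasing diffeomorphism $R$
of the line by
\begin{equation}
\int_{R(\tau)}^\infty\tilde\chi^2=\int_{-\infty}^\tau\psi_0^2.
\end{equation}
Then $s=e^{R(\tau)-\tau}$ is a diffeomorphism onto $(0,\infty)$. Call its
inverse $\tau(s)$, and choose $\varphi$ with $\varphi'(s)=\tau(s)$. It follows
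that
\begin{equation}
(\varphi+\varphi_0)'(s)=\tau(s)+\ln s=R(\tau(s)).
\end{equation}
Neither $\varphi''$ nor $(\varphi+\varphi_0)''$ vanishes. Take $A\ge0$ smooth,
compactly supported, and within $\epsilon$ of
$\psi_0(\tau(s))|\tau'(s)|^{1/2}$. By Eq.~(\ref{sp}), the moduli of
$W_B[A,\varphi]$ and $W_B[A,\varphi+\varphi_0]$ are within $\epsilon+O(1/B)$
of $\psi_0$ and $\tilde\chi$ respectively.

Fix $B=B_0\ge2048$ so large that these $O(1/B)$ terms, and the one in
Eq.~(\ref{disp}), are below $\epsilon$. Let $F_1=-\arg W_{B_0}[A,\varphi]$ on
an interval outside which $\psi_0$ has norm below $\epsilon$, and $F_1=0$
elsewhere. Equations (\ref{launch}), (\ref{plate}), and (\ref{disp}) give
\begin{equation}
\big\|U(t_{B_0})\cM_{F_1}U(t_0)\ket0-(-1)^N\cJ[e^{iS}\chi]\big\|
\le C\epsilon+o(1),
\end{equation}
where $S=\arg W_{B_0}[A,\varphi+\varphi_0]$. Arguments are taken in
$(-\pi,\pi]$, so $F_1$ and $S$ are fixed and bounded.

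3) {\it Producing the phase of $\psi_*$.} Let $Z$ be the set of points within
distance $5$ of the support of $\chi_1$, and put
\begin{equation}
F_2=\tilde F+e^{-1/4\kappa^2}\sqrt M\,e^{-\tau}\,1_Z.
\end{equation}
Here $\tilde F$ equals $S-\arg\alpha_0$ on the support of $\chi_0$,
$S-\arg\alpha_1-\pi/4$ on that of $\chi_1$, and zero elsewhere. We have
$G*e^{-\tau}=e^{1/4\kappa^2}e^{-\tau}$, and the tails of $G$ beyond distance
$5$ contribute $O(1/N)$. After convolution with $G$, the second term of $F_2$
therefore equals $\sqrt Me^{-\tau}$ on the support of $\chi_1$ and zero on
that of $\chi_0$, up to $O(N^{-1/2})$. Equation (\ref{plate}) gives
$\cM_{F_2}\cJ[e^{iS}\chi]\simeq\cJ\psi_*$, as step 1 requires.

The modulation windows have fixed lengths, so they fit inside the resonant
pulse for large $N$. The total duration is
\begin{equation}
t_0+t_{B_0}+t_{\sqrt M}+\frac\beta{2\sqrt M}
=2\ln N+\ln\frac{1024}{B_0}+o(1)<2\ln N.
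\end{equation}
Taking $\alpha_0=\alpha_1=1/\sqrt2$ proves the upper bound in Eq.~(\ref{A}).

{\it ii) Cyclotron Fock states.} The choice $\alpha_1=1$ flips all $N$ spins
and prepares the Fock state $\ket N_c$ within the same time. Its fidelity
tends to one, and no measurement is involved.

{\it iii) Speed limit.} For any drive of the form (\ref{TC}), Eq.~(\ref{K})
and the Cauchy-Schwarz inequality give
\begin{equation}
\Big|\frac{d\ve{\hat n}}{dt}\Big|\le2|\ve K|\le2\sum_nn|\Psi_{n-1}\Psi_n|
\le2\sqrt{\ve{\hat n}(\ve{\hat n}+1)}.
\end{equation}
Integration yields
\begin{equation}
\ve{\hat n}\le\sinh^2t\le e^{2t}/4.\label{speed}
\end{equation}
If $p=|\Psi_N|^2$, the GHZ fidelity obeys
$\cF\le\frac12(\sqrt{1-p}+\sqrt p)^2\le\frac12+\sqrt p$. Thus
$\ve{\hat n}\ge N(\cF-\frac12)^2$, and Eq.~(\ref{speed}) gives the lower bound
in Eq.~(\ref{A}). This completes the proof of Result A.

\section{$N$-electron metrology protocol\label{S5}}

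Suppose that the drive frequency differs from $\omega_a'$ by $\delta$. Free
evolution for a time $t_R$ applies $e^{-i\theta\hat n}$, with
$\theta=\delta\,t_R$. The quantum Fisher information for $\theta$ is
$4\Var\hat n\le N^2$. Since $\Var\hat n\le N\ve{\hat n}$, Eq.~(\ref{speed})
gives the lower bound in Eq.~(\ref{B}).

For the upper bound it is enough to bring half of the population near $n/N=0$
and half near $n/N=1$. We do this in three steps.

1) {\it A resonant pulse.} Drive for the time $t_0-\frac12\ln\ln2$. By
Eq.~(\ref{launch}) and transport, the state is $\simeq\cJ\psi$, where $\psi$
is the translate of $\psi_0$ with median $\tau=0$. Since this state has norm
one, it is also $\simeq\cE\psi$, a fixed function of $\xi$. Put
$\eta=-i\partial_\xi/2M$, so that $[\xi,\eta]=i/2M$. The Husimi distribution
in the $(\xi,\eta)$ plane converges to
$\mu_0=|\cE\psi(\xi)|^2\delta(\eta)\,d\xi\,d\eta$. This measure has half of
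its mass on each side of $\xi=0$.

2) {\it The classical limit.} Let $\rho=1-\xi^2-\eta^2$. By
Section \ref{S2}, the operators $\hat n/M$, $H_0/2M$, and $-(K+K^\dag)/2M$
have the classical symbols
\begin{equation}
\rho,\qquad h_1=\eta\rho,\qquad h_2=\xi\rho.
\end{equation}
Any fixed finite pulse sequence acts classically as $N\to\infty$. This is a
standard limit \cite{Hepp}, and here the proof is short. Each monomial in
$\xi$ and $\eta$ is bounded on the physical states uniformly in $N$, and
reordering it costs $O(1/N)$. For any polynomial $p$, a pulse with symbol $h$
therefore gives $d\ve p/dt=\ve{\{p,h\}}+O(1/N)$, where $\{\xi,\eta\}=1$. By
the Arzel\`a-Ascoli theorem, all moments converge along subsequences to those
of probability measures $\mu_t$ on the disk $\rho\ge0$. Polynomials are dense
in $C^1$ of the disk, so $\mu_t$ is a weak solution of Liouville's equation.
The vector field is smooth and tangent to the boundary. The solution is thus
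unique, and it is the image of $\mu_0$ under the classical flow.

3) {\it A sorting sequence.} Direct computation gives
$\{h_2,h_1\}=3\rho^2-2\rho$ and
\begin{equation}
h_*\equiv\tfrac23h_1+\tfrac1{12}\{h_2,\{h_2,h_1\}\}=\eta\rho(1-\rho).
\end{equation}
The flow of $h_*$ preserves the line $\eta=0$, on which
\begin{equation}
\dot\xi=\xi^2(1-\xi^2).
\end{equation}
Points with $-1<\xi<0$ tend to $\xi=0$, where $\rho=1$. Points with $0<\xi<1$
tend to $\xi=1$, where $\rho=0$. After a sufficiently long fixed time,
$4\Var\rho>Q$. By the product formulas for sums and commutators of vector
fields \cite{AMR}, this flow is a uniform limit on the disk of finite
compositions of the flows of $\pm h_1$ and $\pm h_2$. One such composition
also gives $4\Var\rho>Q$. It is a sequence of resonant pulses whose phases are
multiples of $\pi/2$, and it does not depend on $N$. By step 2,
$4\Var\hat n\ge QN^2$ for all large $N$. This proves Result B.

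The information is extracted by an echo \cite{Macri}. After the free
evolution, apply the preparation pulses in reverse order with their phases
shifted by $\pi$, and test whether all spins are up. The probability of this
outcome is
\begin{equation}
P(\theta)=|\ve{e^{-i\theta\hat n}}|^2=1-\theta^2\Var\hat n+O(\theta^4).
\end{equation}
Its Fisher information $P'^2/[P(1-P)]$ tends to $4\Var\hat n$ as $\theta\to0$.
Many repetitions with total interrogation time $T$ therefore attain
\begin{equation}
\delta\omega_a'\le\frac1{N\sqrt{Q\,T\,t_R}}.
\end{equation}
As $Q\to1$, the distribution of $\hat n/N$ tends to equal weights at $0$ and
$1$. Then $P$ approaches the full-contrast fringe $\cos^2(N\theta/2)$ for
bounded $N\theta$.

The unknown detuning also acts during the pulses. It changes the final state
by at most $N|\delta|t_p$ in norm, because $\|\hat n-N/2\|=N/2$. Within the
central fringe this is at most $\pi t_p/t_R$, so the protocol requires
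$t_p\ll t_R$.

\section{Requirements for an experiment\label{S6}}

The zero-point amplitude of the center-of-mass mode falls as $N^{-1/2}$. At a
given drive amplitude, $\Omega=\Omega_2\sqrt{2/N}$, where $\Omega_2$ is the
two-electron Rabi frequency. Hence $\lambda\to\sqrt2\,\Omega_2$, and the times
above are logarithmic in laboratory units too. For the value
$\Omega_2/2\pi=57$ Hz considered in Ref.~\cite{Lamata}, $1/\lambda\approx2.0$
ms. Each tenfold increase of $N$ then adds $2.3$ ms to the metrology
preparation.

Several conditions lie outside our proofs. First, Eq.~(\ref{TC}) assumes equal
spin frequencies and negligible coupling to the other modes of the electron
crystal. These requirements, raised in Ref.~\cite{Lamata}, remain to be
established for large crystals. Second, the cyclotron damping rate $\gamma_c$
must satisfy $N\gamma_c(2t_p+t_R)\ll1$. Third, common frequency noise is
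amplified by the same factor $N$ as the signal, which limits the useful $N$
\cite{Riberi}. Fourth, our upper bounds are asymptotic. We have not estimated
$C_Q$ or the size $N$ at which a given fidelity is reached, and both may be
large. The lower bounds hold for every $N$.

\section{Conclusions\label{S7}}

Within the Tavis-Cummings model, one phase-modulated anomaly drive prepares
the $N$-electron GHZ state with vanishing error in a time of the optimal order
$\ln N/\lambda$. The best constant lies between $\frac12$ and $2$, and its
value remains open. For approaching the Heisenberg limit, the best constant is
exactly $\frac12$. The proofs use only Eq.~(\ref{TC}), so they also apply to
ions on a red sideband and to atoms in a cavity, whenever that model holds.

\end{document}
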